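\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\def\tim{{\mbox{\tiny\normalfont TIM}}}
\def\weak{{\mbox{\tiny\normalfont WEAK}}}
\def\lin{{\mbox{\tiny\normalfont LIN}}}
\def\sym{{\mbox{\tiny\normalfont SYM}}}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\title{Topological Interference Management is\\ Neither Linear nor Index Coding\\ -- Extremal DoF Gaps and the Gain from Network Coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Topological interference management (TIM) asks for the degrees of freedom (DoF) of a partially connected wireless network whose channels are static and whose transmitters know only the connectivity. The answer lies between an inner bound given by linear interference alignment and an outer bound given by index coding. We show that each of these bounds is loose by an unbounded factor. First, the extremal ratio of symmetric index coding capacity to symmetric DoF over $K$ user networks is $K^{1-o(1)}$, the largest exponent possible. Second, an explicit nonlinear scheme outperforms every linear scheme, of any length, by a factor of at least $(\log K)^{1/25}$. Third, the almost entropic cone, truncated by bounding the individual entropies, is an affine section of a TIM DoF region. Hence there is a $37$ user network whose DoF region is not a polytope, Shannon inequalities do not suffice for TIM, and achievability of a rational DoF tuple is undecidable. Finally, we determine the exponent of the extremal gain from network coherence, a question raised by Chan, Wang and Jafar. In the weak interference regime, the extremal ratio of sum-GDoF with static channels to sum-GDoF with fast fading is $K^{1-o(1)}$.
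\end{abstract}

\section{Introduction}
Degrees of freedom (DoF) and generalized degrees of freedom (GDoF) are most informative when the transmitters are not assumed to know the channel precisely. Chan, Wang and Jafar \cite{CWJ} proposed to study large networks under this restriction through \emph{extremal gains}, that is, through the largest factor by which a given resource can raise the GDoF within a class of networks. They carried out this program for transmitter cooperation, and listed network coherence among the resources whose value is poorly understood. Their converses rest on aligned images bounds \cite{AIS}, which need the channel to change in every use. This work is about what happens when it does not.

The basic problem for static channels is topological interference management (TIM), introduced by Jafar \cite{TIM}. Every link is either strong or negligible, and the transmitters know only which. Each TIM problem has an associated index coding problem, in which a receiver knows the messages that it does not hear. Jafar showed that
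\begin{align}
\mbox{linear DoF region}\ \subset\ \mbox{DoF region}\ \subset\ \mbox{index coding capacity region},\label{eq:sandwich}
\end{align}
and that the two problems are equivalent when both are restricted to linear schemes over the same field. The two ends of \eqref{eq:sandwich} agree for many classes of networks, and this is how TIM problems are usually solved.

The two ends are also known to differ in general \cite{LS,BKL}. These separations do not locate the wireless DoF, because the better index codes add messages of different transmitters over a finite field, which separate transmitters facing unknown complex gains have no evident way to do. Sun and Jafar \cite{SunJafar} showed that index coding needs non-Shannon inequalities. They left the same question open for TIM, and observed that distributed encoding over a linear channel favors the optimality of linear schemes. To our knowledge, it has remained open for each inclusion in \eqref{eq:sandwich} whether it is always an equality.

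We show that both inclusions can be strict by an arbitrarily large factor. The extremal ratio of symmetric index coding capacity to symmetric DoF is $K^{1-o(1)}$ (Theorem \ref{thm:index}). The extremal ratio of symmetric DoF to linear symmetric DoF is at least $(\log K)^{1/25}$ (Theorem \ref{thm:linear}). No other finite list of linear inequalities can take the place of these bounds, because the almost entropic cone appears as a section of a DoF region (Theorem \ref{thm:cone}). This answers the question of \cite{SunJafar}, and shows that achievability of a DoF tuple is undecidable (Corollary \ref{cor:cone}).

We then return to the question of \cite{CWJ}. Topological networks with fast fading were studied in \cite{NA}, and Davoodi and Jafar \cite{Coherence} proved that coherence can raise the DoF per user from $4/9$ to $1/2$. We know of no larger proven factor than this $9/8$. Theorem \ref{thm:coh} shows that the extremal factor is $K^{1-o(1)}$.

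The three gaps have a common cause, the characteristic of the underlying field. A static network obeys rank bounds over $\mathbb{C}$ that a binary index code does not. A single transmitter can still use binary arithmetic within its own message, and linear schemes over $\mathbb{C}$ cannot imitate this. A fast fading network obeys rank bounds over $\mathbb{F}_2$, although its signals are complex.

Several ingredients come from earlier work. The pair of low rank matrices in Lemma \ref{lem:FW} is a form of the Frankl--Wilson construction \cite{FW}, used over two fields by Alon \cite{Alon} and by Lubetzky and Stav \cite{LS}. Lemma \ref{lem:static} is a cooperative bound in the manner of Sato \cite{Sato}, and a related minimum rank bound appears in \cite{YaoJafar}. The use of the Fano plane against linear codes is due to Dougherty, Freiling and Zeger \cite{DFZ}. Rank inequalities of this kind, and the amplification of a gap by substituting a network into itself, appear in \cite{BKL}. Matroids and entropy functions were embedded into index coding and wired networks in \cite{ESG,ChanGrant}. Our probe network (Definition \ref{def:probe}) is what allows such constructions to work with separate transmitters and unknown gains.

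Section \ref{sec:model} gives the model and Section \ref{sec:def} the definitions. Sections \ref{sec:index}--\ref{sec:coh} each state and prove one theorem, and Section \ref{sec:conc} concludes. Appendix \ref{app:fast} proves the binary rank bound for fast fading, and Appendix \ref{app:lemmas} collects the remaining lemmas.

\emph{Notations:} We write $[n]=\{1,\dots,n\}$ and $A^c=[n]\setminus A$. Logarithms are base $2$. The floor of a complex number is taken on its real and imaginary parts. For a set function $f$ we write $f(A\mid B)=f(A\cup B)-f(B)$, with commas for unions and without braces for singletons. For subspaces, $\dim(U\mid V)=\dim(U+V)-\dim V$. In limits as $P\to\infty$ the network is fixed, and implied constants do not depend on $P$ or on the code.

\section{System Model}\label{sec:model}
Receiver $k$ of the $K$ user interference channel observes
\begin{align}
Y_k(t)=\sum_{j=1}^K\bar P^{\alpha_{kj}}G_{kj}(t)X_j(t)+Z_k(t),\qquad t\in[T],
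\end{align}
where $\bar P=\sqrt P$, $\alpha_{kj}\geq0$, and the $Z_k(t)$ are i.i.d.\ $\mathcal{CN}(0,1)$. The messages $W_j$ are independent and uniform. The codeword $X_j$ is a function of $W_j$ alone and has average power at most $1$. The gains $G_{kj}(t)$ are $\mathcal{CN}(0,1)$, independent across links, and are redrawn independently every $T_c$ channel uses. Only the receivers know their values. We call the network \emph{fast fading} if $T_c=1$ and \emph{static} if $T_c=\infty$.

A tuple $(d_k)_{k\in[K]}$ is achievable if for each $P$ there is a code, of any length $T$, such that as $P\to\infty$ the rates satisfy $R_k/\log P\to d_k$ and the error probability, averaged over messages, noise and gains, tends to $0$. The achievable tuples form the GDoF region $\mathcal{D}^{T_c}$. It is closed, by a diagonal argument, and closed under lowering coordinates, by passing to random subcodes. We write $\mathcal{D}^{T_c}_\Sigma$ for the maximum sum, and $\mathcal{D}^{T_c}_\sym$ for the largest $d$ with $(d,\dots,d)\in\mathcal{D}^{T_c}$.

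\subsection{Relation to the Worst Case Model}
Our notion of achievability is a permissive one, since it tolerates a vanishing outage probability. In \cite{TIM} a code must work for all values of the strong cross gains, given a lower bound on the direct gains. Our converses apply to such codes as well. The scheme of Section \ref{sec:linear} works for all values of these cross gains and fails only when the noise is large, so an outer code drives its error probability to zero at fixed $P$ with no loss of DoF. Theorems \ref{thm:index} and \ref{thm:linear} therefore hold in both models.

\section{Definitions}\label{sec:def}
\begin{definition}[Weak and TIM Regimes]
The regime $\mathcal{A}_\weak$ consists of the nonzero matrices $[\alpha]_{K\times K}$ with $\alpha_{kk}\geq\max(\alpha_{kj},\alpha_{jk})$ for all $j,k$. The regime $\mathcal{A}_\tim\subset\mathcal{A}_\weak$ consists of the matrices with entries in $\{0,1\}$ and all $\alpha_{kk}=1$. In the TIM regime we put $\mathcal{S}_k=\{j\neq k:\alpha_{kj}=1\}$ and say that user $k$ \emph{hears} the users in $\mathcal{S}_k$.
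\end{definition}
Links of strength $0$ are at the noise floor, so in the TIM regime the GDoF are the DoF of a partially connected network.

\begin{definition}[Linear Scheme]
A linear scheme of length $T$ consists of subspaces $V_1,\dots,V_K$ of a $T$ dimensional complex space, with $V_k\cap\sum_{j\in\mathcal{S}_k}V_j=\{0\}$ for every $k$. Its rates are $d_k=\dim V_k/T$. The supremum of $\min_kd_k$ over all linear schemes is $\mathcal{D}^\lin_\sym$.
\end{definition}
In a static network these rates are achieved by beamforming along $V_k$ and zero forcing at the receivers. These are the linear schemes of \cite{TIM}, with arbitrary symbol extensions.

\begin{definition}[Index Coding Capacity]
In the index coding problem of a TIM network, one encoder knows all messages and broadcasts over a noiseless link of unit capacity. Receiver $k$ wants $W_k$ and knows $W_j$ for all $j\notin\mathcal{S}_k\cup\{k\}$. The symmetric capacity is denoted $\mathcal{C}_\sym$.
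\end{definition}

\begin{definition}[Supported and Aligning Matrices]\label{def:matrix}
Let $M$ be a $K\times K$ matrix over some field, with nonzero diagonal entries. It is \emph{supported} on a TIM network if $M_{kj}=0$ for all $j\notin\mathcal{S}_k\cup\{k\}$. It is \emph{aligning} if $M_{kj}=0$ for all $j\in\mathcal{S}_k$.
\end{definition}
Supported matrices will give converses, and aligning matrices give schemes. Let $M$ be aligning, and write $M_{kj}=u_k^{\sf T}v_j$ with vectors of length $\rank M$. Over $\mathbb{C}$, the spaces $V_j=\mathbb{C}v_j$ form a linear scheme, so $\mathcal{D}^\lin_\sym\geq1/\rank M$. Over $\mathbb{F}_2$, given message bits $w_j$, the encoder can broadcast $\sum_jw_jv_j$. Receiver $k$ applies $u_k$ and subtracts the bits it knows, so $\mathcal{C}_\sym\geq1/\rank M$.

\begin{definition}[Profile]\label{def:profile}
A profile for a tuple $(d_k)$ is a monotone submodular function $f$ on sets of users with $f(\emptyset)=0$, $f\leq1$, and $f(k\mid S)=d_k$ whenever $S\subset\mathcal{S}_k$.
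\end{definition}
The value $f(S)$ is the fraction of the signal space that the users in $S$ occupy. A linear scheme has the profile $f(S)=\dim(\sum_{j\in S}V_j)/T$. By Lemma \ref{lem:profile}, every achievable tuple has a profile.

\begin{definition}[Probe Network]\label{def:probe}
Let $\mathcal{P}$ be a set of pairs $(A,i)$ with $A\subset[n]$ and $i\in A^c$. The TIM network $\mathcal{N}(n,\mathcal{P})$ has a \emph{source} $s$, \emph{markers} $m_1,\dots,m_n$, and one \emph{probe} for each pair in $\mathcal{P}$. The marker $m_i$ and the probes $(A,i)$ are said to have \emph{phase} $i$, and we write $m_A=\{m_i:i\in A\}$.
\begin{enumerate}
\item The source hears no other user.
\item The marker $m_i$ hears all markers and probes whose phase is not $i$.
\item The probe $(A,i)$ hears the source and the markers $m_j$, $j\notin A\cup\{i\}$.
\end{enumerate}
\end{definition}
Our schemes divide time into $n$ equal phases. The source is always active, and every other user transmits only in its own phase. The source and the markers then see no interference when they transmit. The probe $(A,i)$ sees the source alone during the phases in $A$, and sees its own signal plus the source during phase $i$. Its rate thus measures how well the source signal in phase $i$ can be predicted from the phases in $A$. Lemma \ref{lem:probe} shows that every scheme is subject to the same constraint.

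\section{Extremal Gap between Index Coding and TIM}\label{sec:index}
Let $N=\lceil\log K\rceil$ and $\rho=(N+1)^{2\sqrt N}$, so that $\rho=K^{o(1)}$.

\begin{theorem}\label{thm:index}
For $K\geq2$ users,
\begin{align}
\frac{K}{\rho^2}\ \leq\ \max_{[\alpha]_{K\times K}\in\mathcal{A}_\tim}\frac{\mathcal{C}_\sym}{\mathcal{D}^\infty_\sym}\ \leq\ K.
\end{align}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:index}: Upper Bound}
We have $\mathcal{C}_\sym\leq1$, and time division gives $\mathcal{D}^\infty_\sym\geq1/K$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:index}: Lower Bound}
The channel matrix has full rank almost surely. However, each receiver depends on only one row, and the rows can be coupled so that the rank is small.

\begin{lemma}\label{lem:static}
If a complex matrix $M$ is supported on a TIM network, then $\mathcal{D}^\infty_\Sigma\leq\rank M$.
\end{lemma}
\begin{proof}
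Fix codes achieving $(d_k)$. Let $g_1,\dots,g_K$ be i.i.d.\ $\mathcal{CN}(0,1)$, and put
\begin{align}
Y'_k(t)=\bar P\sum_jM_{kj}g_jX_j(t)+Z_k(t).
\end{align}
Consider an observer of $(Y_k',g)$. For each $j$ with $M_{kj}=0$, the observer draws a fresh message and a fresh $\mathcal{CN}(0,1)$ gain, and adds the resulting signal to $Y'_k$ at strength $\alpha_{kj}$. The messages are independent and $M$ is supported, so this produces the output of receiver $k$, with desired message $W_k$. The only change is that the gains of this receiver are now independent complex Gaussians with other positive variances.

The new law of the gains does not depend on $P$, and is absolutely continuous with respect to the original law. The conditional error probability of decoder $k$ given its gains is bounded by $1$ and tends to $0$ in probability under the original law. Its mean under the new law therefore also tends to $0$. So all messages can be decoded from $(Y'_1,\dots,Y'_K,g)$ with vanishing error probability. By Fano's inequality,
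\begin{align}
T\sum_kR_k\leq I(X_1,\dots,X_K;Y_1',\dots,Y_K'\mid g)+o(T\log P).
\end{align}
In each channel use the signal part of $(Y'_k)_k$ lies in the column space of $M$, and its average power is $O(P)$. The mutual information is thus at most $T\rank(M)\log P+O(T)$.
\end{proof}

Take the relation $\sim$ and the matrices $M_0,M_2$ of Lemma \ref{lem:FW}. Let user $k$ hear user $j\neq k$ exactly when $k\not\sim j$. The binary matrix $M_2$ is aligning, so $\mathcal{C}_\sym\geq1/\rho$. The real matrix $M_0$ is supported, so $\mathcal{D}^\infty_\sym\leq\rho/K$ by Lemma \ref{lem:static}. \hfill$\square$

\section{Extremal Gain from Nonlinear Coding in the TIM Regime}\label{sec:linear}
\begin{theorem}\label{thm:linear}
For all sufficiently large $K$,
\begin{align}
\max_{[\alpha]_{K\times K}\in\mathcal{A}_\tim}\frac{\mathcal{D}^\infty_\sym}{\mathcal{D}^\lin_\sym}\ \geq\ (\log K)^{1/25}.
\end{align}
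\end{theorem}

\subsection{The Network}
Fix $r\geq1$ and let $\mathsf{F}=\mathbb{F}_2^3\setminus\{0\}$ be the Fano plane. Index $n=7^r$ phases by the tuples $a=(a_1,\dots,a_r)\in\mathsf{F}^r$. A \emph{line} is a set of three phases that agree outside one coordinate and whose entries in that coordinate add to zero. Each phase lies on $3r$ lines. Let $\mathcal{B}$ be the probe network with a probe $(\{a,b\},c)$ whenever $\{a,b,c\}$ is a line. It has $1+n+3rn\leq5rn$ users.

We define networks $\mathcal{N}^{[\ell]}$ and target rates $d^{[\ell]}$ recursively. The network $\mathcal{N}^{[0]}$ is a single user with target rate $1$. To form $\mathcal{N}^{[\ell+1]}$, replace each marker and each probe of $\mathcal{B}$ by a copy of $\mathcal{N}^{[\ell]}$, and keep the source as a single user. If $v$ hears $w$ in $\mathcal{B}$, then every user standing for $v$ hears every user standing for $w$. The source has target rate $3^r/n$, and the users in each copy have target rates $d^{[\ell]}/n$.

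Unlike in the lexicographic products of \cite{BKL}, the source is not replaced. Its binary code could not be applied to a superposition of signals from several transmitters.

\subsection{Proof of Theorem \ref{thm:linear}: Nonlinear Achievability}
Let $Q$ be a power of $2$ and $B$ a positive integer. Consider the real numbers $\sum_{i=1}^Bw_i(2Q)^{-i}$ with digits $w_i\in\{0,\dots,Q-1\}$. If two of them first differ in digit $i$, their distance lies between $\frac12(2Q)^{-i}$ and $Q(2Q)^{-i}$. Let $\mathcal{X}$ be the constellation of complex numbers whose real and imaginary parts have this form. For $x,y\in\mathcal{X}$, let $x\oplus y\in\mathcal{X}$ be obtained by the bitwise XOR of corresponding digits. The distance bounds give
\begin{align}
|(x\oplus y)-(x'\oplus y')|\leq3Q\max(|x-x'|,|y-y'|).\label{eq:lip}
\end{align}

We claim that $\mathcal{N}^{[\ell]}$ has a scheme of length $n^\ell$, with inputs in $\mathcal{X}$, in which user $k$ conveys $d_k^{[\ell]}n^\ell$ symbols of $\mathcal{X}$. Receiver $k$ decodes correctly for all values of the cross gains. It does so even if an arbitrary disturbance is added to the signals from its strong links, provided that in every channel use the disturbance has magnitude at most
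\begin{align}
\nu_\ell=\tfrac15\bar P\,|G_{kk}|\,(2Q)^{-B}(7Q)^{-\ell}.
\end{align}
For $\ell=0$, nearest point decoding suffices.

For $\mathcal{N}^{[\ell+1]}$, use $n$ phases of length $n^\ell$, and let each copy of $\mathcal{N}^{[\ell]}$ run its scheme in its own phase. For each of the $n^\ell$ positions within a phase, the source takes $3^r$ fresh symbols $w_i\in\mathcal{X}$, indexed by $i=(i_1,\dots,i_r)\in[3]^r$. At that position of phase $a$ it sends
\begin{align}
x_a=\bigoplus_{i:\ a_1(i_1)=\cdots=a_r(i_r)=1}w_i.
\end{align}
This expression is additive in each coordinate of $a$, so $x_c=x_a\oplus x_b$ on every line $\{a,b,c\}$. The receiver of the source reads the $w_i$ from the phases in which all coordinates of $a$ are unit vectors. A receiver inside a marker sees only its own copy during its phase, and decodes by induction.

Now take a receiver inside the probe $(\{a,b\},c)$, with disturbance at most $\nu=\nu_{\ell+1}$. Let $g$ be its gain from the source, including the factor $\bar P$. In phases $a$ and $b$ it sees only the source. Nearest point decoding gives $\hat x_a,\hat x_b\in\mathcal{X}$ with $|g||x_a-\hat x_a|\leq2\nu$ and $|g||x_b-\hat x_b|\leq2\nu$. In phase $c$ the receiver subtracts $g(\hat x_a\oplus\hat x_b)$. By \eqref{eq:lip}, what remains of the source has magnitude at most $6Q\nu$, whatever the value of $g$. The receiver is left with the signal of its own copy and a disturbance of at most $7Q\nu=\nu_\ell$. This proves the claim.

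Let $\log Q=\lceil\sqrt{\log P}\rceil$, and let $B$ be the largest integer with $5(2Q)^B(7Q)^\ell\log^2P\leq\bar P$. With probability tending to $1$, all direct gains are at least $1/\log P$ in magnitude, and the noise together with the links of strength $0$ contributes at most $\log P$ in every channel use. All users then decode. A symbol carries $2B\log Q=(1-o(1))\log P$ bits, so $d^{[\ell]}$ is achievable.

\subsection{Proof of Theorem \ref{thm:linear}: Linear Converse}
We first show that a linear scheme for $\mathcal{B}$ must give up part of the source rate or part of the other rates.

\begin{lemma}\label{lem:tradeoff}
If a linear scheme for $\mathcal{B}$ gives every marker and probe a rate of at least $(1-\eta)/n$, then $\eta\geq0$ and
\begin{align}
d_s\leq\frac{(8/3)^r}{n}+3n\eta.
\end{align}
\end{lemma}
\begin{proof}
The markers hear each other, so their rates add to at most $1$ and $\eta\geq0$. Lemma \ref{lem:probe} provides subspaces $L_a$, $a\in\mathsf{F}^r$, such that
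\begin{align}
\dim L_a\leq(1/n+\eta)T,\qquad \dim(L_c\mid L_a+L_b)\leq\eta T,\qquad \dim\sum_aL_a\geq(d_s-\eta)T,
\end{align}
where the middle inequality holds on every line.

Call the sum of the $L_a$ over all $a$ with given last $r-j$ coordinates a \emph{$j$-block}. Let $u_jT$ be the largest dimension of a $j$-block. A $(j+1)$-block is a sum of seven $j$-blocks indexed by $\mathsf{F}$. Adding the middle inequality over $7^j$ parallel lines shows that these seven spaces satisfy the hypothesis of Lemma \ref{lem:fano} with $e=7^j\eta T$. Hence
\begin{align}
u_{j+1}\leq\tfrac83u_j+6\cdot7^j\eta.
\end{align}
Since $u_0\leq1/n+\eta$, induction gives $u_j\leq(8/3)^j/n+2\cdot7^j\eta$. Finally, $d_s\leq u_r+\eta$.
\end{proof}

Let $\lambda_\ell>0$ be the supremum of the $\lambda$ for which some linear scheme for $\mathcal{N}^{[\ell]}$ has rates at least $\lambda d^{[\ell]}$. Then $\lambda_0=1$. With $\eta_0=\frac13(8/147)^r$, we claim that
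\begin{align}
\lambda_{\ell+1}\leq\max\big(2(8/9)^r,\ (1-\eta_0)\lambda_\ell\big).\label{eq:rec}
\end{align}

Take a linear scheme of length $T$ for $\mathcal{N}^{[\ell+1]}$ with rates at least $\lambda d^{[\ell+1]}$, where $\lambda>2(8/9)^r$. For each user $v$ of $\mathcal{B}$, let $U_v$ be the sum of the subspaces of the users standing for $v$, and let $I_v=\sum_{w\in\mathcal{S}_v}U_w$. Suppose $v$ is a marker or a probe. Every user in its copy hears all of $I_v$. The images of their subspaces in $(U_v+I_v)/I_v$ therefore keep their dimensions and form a linear scheme for $\mathcal{N}^{[\ell]}$, of length $T_v=\dim(U_v\mid I_v)$. By the definition of $\lambda_\ell$,
\begin{align}
\frac{\lambda T}{nT_v}\leq\lambda_\ell.
\end{align}
For every $v$, choose a complement $V_v$ of $U_v\cap I_v$ in $U_v$. These spaces form a linear scheme for $\mathcal{B}$. Its source rate is at least $\lambda3^r/n>2(8/3)^r/n$. Its other rates are $T_v/T\geq(1-\eta)/n$, with $\eta=1-\lambda/\lambda_\ell$. Lemma \ref{lem:tradeoff} gives $\eta\geq(8/3)^r/(3n^2)=\eta_0$, which proves \eqref{eq:rec}.

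Set $\ell=\lceil r/\eta_0\rceil$. Then $(1-\eta_0)^\ell\leq e^{-r}\leq(8/9)^r$, so \eqref{eq:rec} gives $\lambda_\ell\leq2(8/9)^r$.

\subsection{Proof of Theorem \ref{thm:linear}: Symmetric Rates}
Each target rate has the form $d^{[\ell]}_k=c_kn^{-\ell}$ with an integer $1\leq c_k\leq n^\ell$. Replace user $k$ by $c_k$ clones, each of which hears the other clones of $k$ and all clones of the users in $\mathcal{S}_k$. If the clones of each user take turns in repetitions of the nonlinear scheme, every clone obtains $n^{-\ell}$ DoF.

Conversely, suppose a linear scheme gives every clone a rate of at least $d$. The subspaces of the clones of $k$ are independent modulo those of the clones of $\mathcal{S}_k$. Adding them produces a linear scheme for $\mathcal{N}^{[\ell]}$ with rates at least $c_kd$, so $d\leq\lambda_\ell n^{-\ell}$. Thus, in the cloned network,
\begin{align}
\mathcal{D}^\infty_\sym/\mathcal{D}^\lin_\sym\geq\tfrac12(9/8)^r.\label{eq:gap}
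\end{align}
This network has at most $K_r=(5rn^2)^\ell$ users, and $\log K_r=O(r^2(147/8)^r)$. Given $K$, take the largest $r$ with $K_r\leq K$ and add isolated users. Since $K<K_{r+1}$ and $(9/8)^{25}>19>147/8$, the right side of \eqref{eq:gap} exceeds $(\log K)^{1/25}$ for large $K$. \hfill$\square$

\section{The Almost Entropic Cone is a Section of a DoF Region}\label{sec:cone}
Let $\bar\Gamma_n^*$ be the closure of the set of functions $A\mapsto H(\xi_i:i\in A)$, $A\subset[n]$, where $\xi_1,\dots,\xi_n$ are finitely valued random variables. It is a convex cone \cite{ZY}. Consider the probe network in which all $n2^{n-1}$ pairs $(A,i)$ are probes. For a set function $h$ with $h(\emptyset)=0$, define the tuple $d(h)$ by
\begin{align}
d_s=h([n]),\qquad d_{m_i}=\frac1n,\qquad d_{(A,i)}=\frac1n-h(i\mid A).
\end{align}

\begin{theorem}\label{thm:cone}
For every coherence time $T_c$, including $T_c=\infty$, and every $h$ with $d(h)\geq0$,
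\begin{align}
d(h)\in\mathcal{D}^{T_c}\iff h\in\bar\Gamma_n^*.
\end{align}
\end{theorem}

\begin{corollary}\label{cor:cone}
There is a static TIM network with $37$ users whose DoF region is not a polytope. No algorithm decides, given a static TIM network and a rational tuple, whether the tuple is achievable.
\end{corollary}
\begin{proof}
For $n=4$ the network has $1+4+32$ users. If its region were a polytope, then $\{h\in\bar\Gamma_4^*:h(i)\leq1/4\ \forall i\}$ would be a polyhedron, and $\bar\Gamma_4^*$ would be a polyhedral cone. Mat\'u\v{s} \cite{Matus} proved that it is not.

Yashfe \cite[Theorem 1.1]{Yashfe} proved that no algorithm decides, given $n$ and an integer valued $h$, whether $h\in\bar\Gamma^*_n$. We may assume that $h$ is monotone with $h(\emptyset)=0$, since otherwise the answer is no. Dividing $h$ by $n(1+h([n]))$ does not affect membership in the cone, and makes $d(h)$ rational and nonnegative.
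\end{proof}
A converse that combines finitely many linear inequalities among a fixed finite set of entropies describes a polyhedron. No such converse is tight for the $37$ user network. In particular, the linear program formed by the Shannon inequalities is not tight.

\subsection{Proof of Theorem \ref{thm:cone}: Converse}
Suppose $d(h)$ is achievable. Let $f$ be the profile of Lemma \ref{lem:profile}, and let $\varphi(A)=f(s\mid m_{A^c})$. Lemma \ref{lem:probe} gives
\begin{align}
\varphi(\emptyset)=0,\qquad\varphi([n])=h([n]),\qquad\varphi(i\mid A)\leq h(i\mid A).
\end{align}
Along any maximal chain of subsets, the increments of $\varphi$ and of $h$ have the same sum. All the inequalities are therefore equalities, and $\varphi=h$.

Let $Y=Y_S$ be the signal \eqref{eq:YS} for $S=\{s\}\cup m_{[n]}$, and note that $f(S)=1$. Along the sequence of powers that defines $f$,
\begin{align}
\frac{H(W_{m_A}\mid Y,G)}{T\log P}=\frac{H(W_{m_A})-I(W_{m_A};Y\mid G)}{T\log P}\ \longrightarrow\ \frac{|A|}{n}-1+f(s,m_{A^c})=\varphi(A).
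\end{align}
As a function of $A$, the left side is a positive multiple of an average of entropy functions of the $n$ marker messages. It lies in the closed convex cone $\bar\Gamma^*_n$, and so does its limit $h$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:cone}: Achievability}
Since $\mathcal{D}^{T_c}$ is closed, it suffices to treat $h(A)=\theta H(\xi_i:i\in A)$ with $\theta>0$ and all $h(i)<1/n$. The code has $n$ channel uses, one for each phase. Fix a small $\epsilon>0$.

The message of the source is an element of a joint type class of length $\lfloor\theta n\log P\rfloor$, whose type tends to the law of $(\xi_1,\dots,\xi_n)$. It consists of $n$ component sequences. By the usual counts for types, there are $P^{nh([n])+o(1)}$ messages, and once the components in $A$ are fixed, component $i$ has at most $P^{nh(i\mid A)+o(1)}$ possible values. In phase $i$ the source sends component $i$ as a point of a square grid in the unit disc, with spacing $P^{-nh(i)/2-o(1)}$. Each marker uses a grid of about $P^{1-\epsilon}$ points. The probe $(A,i)$ uses a codebook of $\lceil P^{1-nh(i\mid A)-\epsilon}\rceil$ points drawn independently and uniformly from the unit disc.

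With probability tending to $1$, all gains are at least $1/\log P$ in magnitude, and the noise together with the links of strength $0$ is at most $\log P$. Then the source and the markers are decoded at their receivers. The probe $(A,i)$ decodes the components in $A$, which leaves it with at most $P^{nh(i\mid A)+o(1)}$ candidates for its interference in phase $i$. It looks for a codeword and a candidate that explain its observation to within $\log P$. The true pair does so. A given wrong codeword with a given candidate does so with probability at most $(\log P)^4/P$. By the union bound, the error probability averaged over codebooks tends to $0$. Fix good codebooks and let $\epsilon\to0$. \hfill$\square$

\section{Extremal Gain from Network Coherence in the Weak Regime}\label{sec:coh}
\begin{theorem}\label{thm:coh}
For $K\geq2$ users, with $\rho=K^{o(1)}$ as in Section \ref{sec:index},
\begin{align}
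\frac{K}{\rho^2}\ \leq\ \sup_{[\alpha]_{K\times K}\in\mathcal{A}_\weak}\frac{\mathcal{D}^\infty_\Sigma}{\mathcal{D}^1_\Sigma}\ \leq\ K.
\end{align}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:coh}: Upper Bound}
The single user bounds give $\mathcal{D}^\infty_\Sigma\leq K\max_k\alpha_{kk}$, and serving one user gives $\mathcal{D}^1_\Sigma\geq\max_k\alpha_{kk}$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:coh}: Lower Bound}
Take the complement of the network of Section \ref{sec:index}, in which user $k$ hears user $j\neq k$ exactly when $k\sim j$. The two matrices of Lemma \ref{lem:FW} now exchange roles. The real matrix $M_0$ is aligning, so $\mathcal{D}^\infty_\Sigma\geq K/\rho$. The binary matrix $M_2$ is supported, so $\mathcal{D}^1_\Sigma\leq\rho$ by Theorem \ref{thm:fast}. \hfill$\square$

The linear scheme here has length $\rank M_0\leq\rho$, so a coherence time of $K^{o(1)}$ already yields this gain.

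\section{Conclusion}\label{sec:conc}
Linear alignment and index coding can both miss the DoF of a topological network by an unbounded factor, and the exact DoF region inherits the complexity of the entropy cone. The extremal gap to index coding and the extremal gain from coherence nevertheless have a simple answer, $K^{1-o(1)}$.

We have not determined the order of the extremal gain from nonlinear coding. It lies between $(\log K)^{1/25}$ and $K$, and it would be valuable to know whether linear schemes are always within a polylogarithmic factor of optimal. Also, Lemma \ref{lem:static} uses the full support of the fading law. Our proof of Theorem \ref{thm:index} does not cover gains that are confined to a small neighborhood of known estimates.

\appendix
\section*{Appendix}
\section{A Binary Rank Bound for Fast Fading Networks}\label{app:fast}
\begin{theorem}\label{thm:fast}
If a matrix $M$ over $\mathbb{F}_2$ is supported on a TIM network, then $\mathcal{D}^1_\Sigma\leq\rank M$.
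\end{theorem}

The idea is to run the given code over a network of characteristic $2$, of the deterministic type introduced in \cite{ADT}. Let $L=\lceil\log\bar P\rceil$ and
\begin{align}
\bar X_j(t)=\big\lfloor2^L\big(X_j(t)-\lfloor X_j(t)\rfloor\big)\big\rfloor.
\end{align}
The real and imaginary parts of $\bar X_j(t)$ have $L$ bits each. Identify pairs of bits with the elements of $\mathbb{F}_4$, and let $\mathcal{R}=\mathbb{F}_4[z]/(z^L)$. Let $\tilde X_j(t)\in\mathcal{R}$ have the $L$ bit pairs of $\bar X_j(t)$ as its coefficients, in order, with the most significant pair as the constant term. For a set of users $S$, put
\begin{align}
\bar Y_S(t)=\Big\lfloor\sum_{j\in S}G_j(t)\bar X_j(t)\Big\rfloor,\qquad\tilde Y_S(t)=\sum_{j\in S}\tilde G_j(t)\tilde X_j(t),
\end{align}
where the $G_j(t)$ are i.i.d.\ $\mathcal{CN}(0,1)$ and the $\tilde G_j(t)$ are i.i.d.\ uniform on $\mathcal{R}$.

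\begin{lemma}\label{lem:transfer}
For every joint law of the inputs, independent of the gains,
\begin{align}
\big|H(\bar Y_S\mid G)-H(\tilde Y_S\mid\tilde G)\big|\leq2T\log(L+1)+O(T).
\end{align}
\end{lemma}
The proof counts collisions as in the aligned images argument \cite{AIS}. The quantity $\Phi$ below is an analogue of the dimension profiles of Falconer and Howroyd \cite{FH}.

\subsection{Proof of Lemma \ref{lem:transfer}}
Let $\bar X=(\bar X_j(t))_{j\in S,t\in[T]}$. For $\sigma\in\{0,\dots,L\}^T$, let $|\sigma|=\sum_t\sigma(t)$, and let $x^\sigma=(\lfloor2^{-\sigma(t)}x_j(t)\rfloor)_{j,t}$ be the array $x$ with its lowest $\sigma(t)$ bit pairs removed at time $t$. Define
\begin{align}
p_\sigma(x)=\Pr(\bar X^\sigma=x^\sigma),\qquad\Phi(x)=\min_\sigma\big(2|\sigma|-\log p_\sigma(x)\big).
\end{align}
We show that both entropies are within $T\log(L+1)+O(T)$ of $\mathbb{E}\Phi(\bar X)$.

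\emph{Upper bounds.} Let $\tau=\tau(\bar X)$ attain the minimum. The numbers $(L+1)^{-T}\Pr(\bar X^\sigma=y)$ form a probability distribution on pairs $(\sigma,y)$. Entropy is at most cross entropy, so
\begin{align}
H(\tau,\bar X^\tau)\leq T\log(L+1)-\mathbb{E}\log p_\tau(\bar X).
\end{align}
Given this pair and the gains, $\tilde Y_S(t)$ is known modulo $z^{L-\tau(t)}$, so it has at most $4^{\tau(t)}$ possible values. Likewise $\bar Y_S(t)$ has at most $C4^{\tau(t)}(1+\sum_j|G_j(t)|)^2$ possible values, for an absolute constant $C$. Both upper bounds follow.

\emph{Lower bounds.} Let $\bar X'$ be an independent copy of $\bar X$. For either channel, let $\kappa(x)$ be the probability, over $\bar X'$ and the gains, that $x$ and $\bar X'$ produce the same output sequence. By Jensen's inequality over the gains, the output entropy is at least $-\mathbb{E}\log\kappa(\bar X)$.

For the channel over $\mathcal{R}$, given $x$ and $x'$, let $\sigma$ be the smallest sequence with $x^\sigma=x'^\sigma$. The difference of the outputs at time $t$ is uniform on the ideal $z^{L-\sigma(t)}\mathcal{R}$, which has $4^{\sigma(t)}$ elements. Hence
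\begin{align}
\kappa(x)\leq\sum_\sigma4^{-|\sigma|}p_\sigma(x)\leq(L+1)^T2^{-\Phi(x)}.
\end{align}

For the complex channel, let $\sigma(t)\geq0$ be the least integer such that all real coordinates of $x(t)-x'(t)$ are smaller than $2^{\sigma(t)}$ in magnitude. Equal outputs at time $t$ require $|\sum_jG_j(t)(x_j(t)-x_j'(t))|^2\leq2$. If $\sigma(t)\geq1$, this sum is a complex Gaussian of variance at least $4^{\sigma(t)-1}$. So in all cases the event has probability at most $8\cdot4^{-\sigma(t)}$. Moreover, $x^\sigma$ and $x'^\sigma$ differ by at most $1$ in each real coordinate. Call such arrays neighbors, and let $p^+_\sigma(x)$ be the probability that $\bar X^\sigma$ is a neighbor of $x^\sigma$. Then
\begin{align}
\kappa(x)\leq8^T\sum_\sigma4^{-|\sigma|}p_\sigma^+(x)\leq8^T2^{-\Phi(x)}\sum_\sigma\frac{p^+_\sigma(x)}{p_\sigma(x)}.
\end{align}
An array has at most $9^{KT}$ neighbors, so $\mathbb{E}[p^+_\sigma(\bar X)/p_\sigma(\bar X)]\leq9^{KT}$ for each $\sigma$. Jensen's inequality now gives $-\mathbb{E}\log\kappa(\bar X)\geq\mathbb{E}\Phi(\bar X)-T\log(L+1)-O(T)$. \hfill$\square$

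\subsection{Proof of Theorem \ref{thm:fast}}
Fix codes achieving $(d_k)$, and let $S=S(k)$ be the support of row $k$ of $M$. Then $k\in S\subset\mathcal{S}_k\cup\{k\}$. By the proof of Lemma \ref{lem:profile}, $TR_k\leq I(W_k;Y_S\mid G)+o(T\log P)$, with $Y_S$ as in \eqref{eq:YS}. We can write
\begin{align}
Y_S=\bar P\sum_{j\in S}G_j\lfloor X_j\rfloor+\bar P2^{-L}\bar Y_S+E+Z,\qquad\mathbb{E}|E(t)|^2=O(1).
\end{align}
By the power constraint the integer parts $\lfloor X_j\rfloor$ have total entropy $O(T)$. The differential entropy of $E+Z$ exceeds that of $Z$ by at most $O(T)$. Thus $I(W_k;Y_S\mid G)\leq I(W_k;\bar Y_S\mid G)+O(T)$. Applying Lemma \ref{lem:transfer} to the law of the inputs, and to their law given each value of $W_k$, we obtain
\begin{align}
TR_k\leq I(W_k;\tilde Y_{S(k)}\mid\tilde G)+o(T\log P).
\end{align}
Use the same gains $\tilde G$ for all $k$. Then $\tilde Y_{S(k)}=\sum_jM_{kj}\tilde G_j\tilde X_j$. Since $\mathcal{R}$ has characteristic $2$, all $K$ outputs are determined by $\rank M$ of them. The messages are independent, so
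\begin{align}
\sum_kI(W_k;\tilde Y_{S(k)}\mid\tilde G)\leq H(\tilde Y_{S(1)},\dots,\tilde Y_{S(K)}\mid\tilde G)\leq2LT\rank M.
\end{align}
As $2L=\log P+O(1)$, the theorem follows. \hfill$\square$

\section{Other Useful Lemmas}\label{app:lemmas}
\subsection{Profiles of Achievable Tuples}
\begin{lemma}\label{lem:profile}
Consider a TIM network with any coherence time, and codes achieving $(d_k)$. Let
\begin{align}
Y_S(t)=\bar P\sum_{j\in S}G_j(t)X_j(t)+Z(t),\label{eq:YS}
\end{align}
where $(G_j)_j$ and $Z$ are distributed as the gains and noise of one receiver. Along some sequence $P\to\infty$, the functions $f_P(S)=I(W_S;Y_S\mid G)/(T\log P)$ converge to a profile for $(d_k)$.
\end{lemma}
\begin{proof}
The power constraint gives $0\leq f_P\leq1+o(1)$, so a convergent subsequence exists. The inputs are independent, so for $k\notin S$,
\begin{align}
f_P(k\mid S)=\frac{I(W_k;Y_{S\cup\{k\}}\mid G)}{T\log P}\in\Big[0,\frac{R_k}{\log P}\Big].
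\end{align}
Enlarging $S$ adds an independent signal to the observation, which cannot increase this quantity. Hence $f_P$ is monotone and submodular. The output $Y_k$ is distributed as $Y_{\mathcal{S}_k\cup\{k\}}$ plus independent signals. Fano's inequality therefore gives $f_P(k\mid S)\geq d_k-o(1)$ for all $S\subset\mathcal{S}_k$.
\end{proof}

\subsection{Profiles of Probe Networks}
\begin{lemma}\label{lem:probe}
Let $f$ be a profile for $(d_k)$ on $\mathcal{N}(n,\mathcal{P})$, and let $\varphi(A)=f(s\mid m_{A^c})$. Set $d_{(A,i)}=0$ for pairs outside $\mathcal{P}$. Then for all $A$ and $i\notin A$,
\begin{align}
\varphi([n])=d_s,\qquad0\leq\varphi(\emptyset)\leq1-\sum_jd_{m_j},\qquad\varphi(i\mid A)\leq1-\sum_{j\neq i}d_{m_j}-d_{(A,i)}.
\end{align}
If $f$ is the profile of a linear scheme of length $T$, then there are subspaces $L_1,\dots,L_n$ of a complex vector space with $\dim\sum_{i\in A}L_i=(\varphi(A)-\varphi(\emptyset))T$ for all $A$.
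\end{lemma}
\begin{proof}
The first two statements follow from $f(s)=d_s$, $f(m_{[n]})=\sum_jd_{m_j}$ and $f\leq1$. For the third, let $C=(A\cup\{i\})^c$. Then
\begin{align}
\varphi(i\mid A)=f(s\mid m_C)-f(s\mid m_C,m_i)=d_{m_i}-f(m_i\mid m_C,s).\label{eq:p1}
\end{align}
This is at most $d_{m_i}$, which settles pairs outside $\mathcal{P}$. If $p=(A,i)$ is a probe, then by submodularity
\begin{align}
d_p=f(p\mid m_C,s)\leq f(m_i\mid m_C,s)+f(p\mid m_i).\label{eq:p2}
\end{align}
Each marker $m_j$ with $j\neq i$ hears $p$ and all other markers. Adding these markers to $\{m_i,p\}$ one at a time gives
\begin{align}
d_{m_i}+f(p\mid m_i)+\sum_{j\neq i}d_{m_j}=f(m_{[n]},p)\leq1.\label{eq:p3}
\end{align}
Adding \eqref{eq:p1}, \eqref{eq:p2} and \eqref{eq:p3} proves the third statement.

In a linear scheme the sum of the marker spaces is direct. Let $V=V_s\cap\sum_jV_{m_j}$ and $N_i=V\cap\sum_{j\neq i}V_{m_j}$. By directness, $\bigcap_{i\in A}N_i=V_s\cap\sum_{j\notin A}V_{m_j}$, where the empty intersection is $V$. This space has codimension $\varphi(A)T$ in $V_s$. Take $L_i$ to be the annihilator of $N_i$ in the dual of $V$.
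\end{proof}

\subsection{The Fano Plane over the Complex Numbers}
\begin{lemma}\label{lem:fano}
Let $L_x$, $x\in\mathbb{F}_2^3\setminus\{0\}$, be subspaces of a complex vector space. Suppose that $\dim L_x\leq u$ and $\dim(L_{x+y}\mid L_x+L_y)\leq e$ for all $x\neq y$. Then $t=\dim\sum_xL_x$ satisfies $t\leq\frac83u+6e$.
\end{lemma}
\begin{proof}
Let $a,b,c$ be a basis of $\mathbb{F}_2^3$ and $o=a+b+c$. The other four points can be added one at a time, each as a sum of two earlier points, so $\dim(L_a+L_b+L_c)\geq t-4e$. Hence $N_a=L_a\cap(L_b+L_c)$ has dimension at most $3u-t+4e$, and so do the analogous spaces $N_b$ and $N_c$. A vector in $N_c$ is a sum of a vector in $L_a$ and a vector in $L_b$, and these lie in $N_a$ and $N_b$. So $N=N_a+N_b+N_c$ equals $N_a+N_b$, and
\begin{align}
\dim N\leq2(3u-t+4e).\label{eq:N}
\end{align}

Let $\Lambda=L_{a+b}+L_{b+c}+L_{a+c}$. These three points add to zero, so $\dim\Lambda\leq2u+e$. Put $L'_{a+b}=L_{a+b}\cap(L_a+L_b)$, and similarly for the other two pairs. Define
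\begin{align}
U=L_o\cap(L'_{a+b}+L_c)\cap(L'_{b+c}+L_a)\cap(L'_{a+c}+L_b).
\end{align}
Each of the three intersections removes at most $2e$ dimensions from $L_o$, so $U$ has codimension at most $6e$ in $L_o$.

Let $v\in U$ and write $v=v_a+v_b+v_c$ with $v_x\in L_x$. We also have $v=w+w'$ with $w\in L'_{a+b}$ and $w'\in L_c$. Then $v_a+v_b-w=w'-v_c$ lies in $N_c$, so $v_a+v_b\in\Lambda+N$. The same holds for $v_b+v_c$ and $v_a+v_c$. Their sum is $2v$, and since $2$ is invertible in $\mathbb{C}$, we conclude that $U\subset\Lambda+N$.

Each of $a,b,c$ is the sum of $o$ and one of $a+b,b+c,a+c$. Therefore
\begin{align}
t\leq\dim(\Lambda+L_o)+3e\leq(2u+e)+\dim N+6e+3e.
\end{align}
Together with \eqref{eq:N}, this gives $3t\leq8u+18e$.
\end{proof}

\subsection{Two Low Rank Matrices with Complementary Supports}
\begin{lemma}\label{lem:FW}
For $K\geq2$ there are a relation $\sim$ on $[K]$, a real matrix $M_0$, and a matrix $M_2$ over $\mathbb{F}_2$ with the following properties. Both matrices have nonzero diagonal entries and rank at most $\rho$. For $k\neq j$, we have $(M_0)_{kj}=0$ if $k\sim j$, and $(M_2)_{kj}=0$ if $k\not\sim j$.
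\end{lemma}
\begin{proof}
Label the users by distinct words $x_k\in\{0,1\}^N$, where $N=\lceil\log K\rceil$, and let $w_{kj}$ be their Hamming distances. Let $q$ be a power of $2$ with $\sqrt N\leq q<2\sqrt N$, and let $k\sim j$ mean that $q$ divides $w_{kj}$. Put
\begin{align}
(M_0)_{kj}=\prod_{1\leq i\leq N/q}(w_{kj}-iq),\qquad(M_2)_{kj}=\prod_{0\leq i<\log q}\left(1+\binom{w_{kj}}{2^i}\right)\bmod2.
\end{align}
The first entry vanishes exactly when $w_{kj}$ is a positive multiple of $q$. By Lucas' theorem, $\binom{w}{2^i}\bmod2$ is the coefficient of $2^i$ in the binary expansion of $w$. So the second entry is nonzero exactly when $q$ divides $w_{kj}$.

For fixed $k$, the first entry is a real polynomial of degree at most $N/q$ in the bits of $x_j$. The second is a polynomial over $\mathbb{F}_2$ of degree at most $q-1$, because $\binom{w_{kj}}{2^i}$ is the elementary symmetric polynomial of degree $2^i$ in the bits of $x_k\oplus x_j$. In both cases the rows are spanned by the evaluations of multilinear monomials of degree at most $2\sqrt N$, and there are at most $(N+1)^{2\sqrt N}=\rho$ of these.
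\end{proof}

\end{document}
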